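\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\Mod}{\mathsf M}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\qq}{\mathtt q}
\newcommand{\pair}[2]{\langle h_{#1},#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ct}{ct}
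\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\tp}{top}

\begin{document}

\title[Classification of (super)symmetric cyclotomic superalgebras]{A classification of the (super)symmetric cyclotomic Hecke-Clifford algebras and quiver Hecke superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions for a cyclotomic Hecke-Clifford algebra, over an integral domain containing $1/2$, to be symmetric or supersymmetric. The invertibility conditions of Li and Shi turn out to be necessary, and the family they left aside is always symmetric. More generally, for every symmetrizable Cartan superdatum we decide which cyclotomic quiver Hecke superalgebras are symmetric, which carry a supersymmetrizing form, and which are symmetric as ungraded algebras. This determines the exact range of validity of a conjecture of Kleshchev and Livesey. The main step is to find all the sign automorphisms that are inner. On the way we prove that every nonzero cyclotomic quiver Hecke (super)algebra is indecomposable.
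\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Cyclotomic Hecke-Clifford algebras arose in the work of Brundan and Kleshchev \cite{BK} on spin representations of symmetric groups. Up to Morita superequivalence and Clifford factors, they are special cases of the cyclotomic quiver Hecke superalgebras of Kang, Kashiwara and Tsuchioka \cite{KKT}. The latter exist for all symmetrizable Cartan superdata and categorify integrable highest weight modules \cite{KKO}. In this paper we determine which algebras in these two families are symmetric and which are supersymmetric.

Without odd generators the answer is uniform: cyclotomic Hecke algebras \cite{MM} and cyclotomic quiver Hecke algebras \cite[Proposition 3.10]{SVV} are symmetric. With odd generators one must distinguish the identities
\[
t(ab)=t(ba)\qquad\text{and}\qquad t(ab)=(-1)^{|a||b|}t(ba).
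\]
A superalgebra is \emph{symmetric}, respectively \emph{supersymmetric}, if it has an even non-degenerate form satisfying the first, respectively the second. Kleshchev and Livesey \cite[Remark 4.2.58]{KL} conjectured that cyclotomic quiver Hecke superalgebras are always symmetric. Li and Shi \cite{LS1} found a counterexample, and gave sufficient conditions for (super)symmetry of two families of cyclotomic Hecke-Clifford algebras. In \cite{LS2} they computed the Nakayama automorphism of a canonical Frobenius form on every cyclotomic quiver Hecke superalgebra; it is a sign automorphism. Mathas and Stroppel \cite{MS} obtained a formula of the same kind for a class containing the cyclotomic Sergeev algebras.

Such a formula says whether one particular form is a trace. The algebra has \emph{some} non-degenerate trace exactly when the Nakayama automorphism is inner, and a nontrivial sign automorphism is often inner. This is the question that we settle.

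\subsection{Main results}

Let $\OO$ be an integral domain with $2\in\OO^\times$. Let $q\in\OO^\times\setminus\{\pm1\}$ satisfy $q+q^{-1}\in\OO^\times$, and put $\qq(u)=2(qu+(qu)^{-1})/(q+q^{-1})$. For $Q_1,\dots,Q_m\in\OO^\times$ and a subset $\Sigma\subseteq\{1,-1\}$, set
\begin{equation}\label{eq:f}
f=\prod_{\zeta\in\Sigma}(X_1-\zeta)\prod_{i=1}^m\bigl(X_1+X_1^{-1}-\qq(Q_i)\bigr),\qquad \ell=2m+\sharp\Sigma\ge1 .
\end{equation}
Over an algebraically closed field, every cyclotomic polynomial of \cite{BK} has this form up to a power of $X_1$. Let $\HH^f(n)$, $n\geq 1$, be the corresponding cyclotomic Hecke-Clifford algebra of level $\ell$. Define
\[
\Delta=\prod_{\zeta\in\{\pm1\}\setminus\Sigma}\ \prod_{j=1}^n(X_j-\zeta),\qquad
\Gamma=\prod_{\zeta\in\{\pm1\}\setminus\Sigma}\ \prod_{Q}\ \prod_{k=1-n}^{n}(q^{2k}Q-\zeta),
\]
where $Q$ runs through $Q_1,\dots,Q_m$ and the elements of $\Sigma$.

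\begin{thm}\label{thm:HC}
(i) The following are equivalent: \textup{(a)} $\HH^f(n)$ is symmetric; \textup{(b)} $\Delta$ is invertible in $\HH^f(n)$; \textup{(c)} $\Gamma\in\OO^\times$. In particular, $\HH^f(n)$ is always symmetric if $\Sigma=\{1,-1\}$.

(ii) $\HH^f(n)$ is supersymmetric if and only if $\Sigma=\emptyset$.
\end{thm}

The main theorem of Li and Shi \cite[Theorem 1.1]{LS1} consists of the implication (b)$\Rightarrow$(a) for $\Sigma=\emptyset$ and $\Sigma=\{1\}$, and the ``if'' part of (ii). We use these results. For $\Sigma=\{1\}$ over a field, (c)$\Rightarrow$(b) is also in \cite[Proposition 7.9]{LS1}. The assumption $2\in\OO^\times$ cannot be dropped: for $f=X_1-1$ and $n=1$ the algebra is symmetric and $\Delta=2$.

Theorem \ref{thm:HC} rests on a result valid in every type. Fix a symmetrizable Cartan superdatum with vertex set $I=I_{\bar0}\sqcup I_{\bar1}$, a field $\Bbbk$ of characteristic different from $2$, and a dominant integral weight $\Lambda$. Put $d_i=\pair i\Lambda$. Let $\alpha=\sum m_i\alpha_i$ be such that the cyclotomic quiver Hecke superalgebra $R^\Lambda_\alpha$ is nonzero, and set
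\[
\pi=\sum_{i\in I_{\bar1}}(d_i+1)m_i\in\Z_2 .
\]
Let $\Lambda-\alpha^+$ be the dominant weight in the Weyl group orbit of $\Lambda-\alpha$, and write $\alpha^+=\sum m_i^+\alpha_i$.

\begin{defn}\label{def:active}
An odd vertex $i$ is \emph{inactive} for $\alpha$ in the following two cases:
\begin{enumerate}
\item $m_i^+=0$;
\item $m_i^+=d_i=1$, and $d_j=0$ for all other vertices $j$ in the connected component of $\supp\alpha^+$ containing $i$.
\end{enumerate}
All other odd vertices are \emph{active}.
\end{defn}

\begin{thm}\label{thm:QH}
(i) $R^\Lambda_\alpha$ is symmetric if and only if $d_i$ is odd for every active vertex $i$.

(ii) $R^\Lambda_\alpha$ has a supersymmetrizing form of some parity if and only if $d_i$ is even for every active vertex $i$. The parity of such a form is necessarily $\pi$.

(iii) $R^\Lambda_\alpha$ is symmetric as an ungraded algebra if and only if $d_i\equiv\pi+1\pmod 2$ for every active vertex $i$.
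\end{thm}

The answer depends neither on the field nor on the polynomials $Q_{ij}$ in the presentation. For $S\subseteq I_{\bar1}$ there is an involution $\sigma_S$ of $R^\Lambda_\alpha$ that changes the sign of the dots with colours in $S$; see \S\ref{ss:QH}. The heart of the paper is the next theorem.

\begin{thm}\label{thm:inner}
(i) The algebra $R^\Lambda_\alpha$ is indecomposable.

(ii) The automorphism $\sigma_S$ is inner if and only if $S$ contains no active vertex.
\end{thm}

When $I_{\bar1}=\emptyset$, the proof of (i) works in every characteristic. In that case the question is part of the Indecomposability Conjecture discussed in \cite{SVV,HS}. We know of no earlier proof covering all types and fields. We do not address the stronger form of that conjecture, which concerns the degree zero part of the centre.

To prove Theorem \ref{thm:inner} we refine the parity to a grading with one $\Z_2$ for each odd vertex, and compute the blocks of the graded module category. The key observation is that suitable divided powers of induction and restriction carry blocks into blocks. This is in the spirit of $\mathfrak{sl}_2$-categorification \cite{CR,BK2}, but no derived equivalence is needed.

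\subsection{Applications}

The first application completes \cite[Corollary 1.3(i), Theorem 1.4 and Proposition 1.5]{LS1}.

\begin{cor}\label{cor:app}
(i) Over a field, the level-one Hecke-Clifford algebra $\HH^{X_1-1}(n)$ is symmetric if and only if $q$ is not a primitive $4l$-th root of unity for any $l\le n$.

(ii) In type $A_{2e}^{(2)}$, with odd vertex $0$, suppose that $\Lambda$ has even level. Then $R^\Lambda_\alpha$ is symmetric if and only if $m_0^+=0$. It is symmetric as an ungraded algebra if and only if $m_0^+=0$ or $m_0$ is odd.

(iii) For $0\le n\le l$, the cyclotomic odd nilHecke algebra $\operatorname{ONH}_n^l$ has no non-degenerate trace if and only if $n$ and $l$ are even and $0<n<l$.
\end{cor}

The second shows that the Kleshchev--Livesey conjecture cannot be repaired by allowing supersymmetrizing forms, even in affine type at level one.

\begin{cor}\label{cor:neither}
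In type $D^{(2)}_{e+1}$, $e\ge2$, with both end vertices odd, let $\delta=\alpha_0+\dots+\alpha_e$ and $w\ge2$. Then $R^{\Lambda_0}_{w\delta}$ has no non-degenerate trace, and no supersymmetrizing form of either parity.
\end{cor}

Section \ref{sec:prelim} collects definitions and quoted results. Section \ref{sec:frob} constructs a Frobenius form by residues. Section \ref{sec:blocks} determines the graded blocks. Theorems \ref{thm:QH} and \ref{thm:inner} are proved in Section \ref{sec:QH}, Theorem \ref{thm:HC} in Section \ref{sec:HC}, and the corollaries in Section \ref{sec:app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{(Super)symmetric superalgebras}

Let $A$ be a superalgebra, free of finite rank over the ground ring, and let $\phi(a)=(-1)^{|a|}a$. A linear form $t$ on $A$ is \emph{non-degenerate} if $(a,b)\mapsto t(ab)$ is a perfect pairing. It is \emph{symmetrizing} if it is also even and $t(ab)=t(ba)$. It is \emph{supersymmetrizing of parity $\varepsilon$} if it is non-degenerate, vanishes on $A_{\varepsilon+\bar 1}$, and satisfies $t(ab)=(-1)^{|a||b|}t(ba)$. For a form of parity $\varepsilon$ the last identity is equivalent to
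\begin{equation}\label{eq:super}
t(ab)=t\bigl(b\,\phi^{1+\varepsilon}(a)\bigr).
\end{equation}
We write $\mathcal C_s$ for the Clifford superalgebra on $s$ generators.

\begin{lem}\label{lem:morita}
Let $A$ be a finite-dimensional superalgebra over $\Bbbk$.

(i) Let $e$ be an even idempotent with $AeA=A$. Then $A$ has a symmetrizing form, or a supersymmetrizing form of parity $\varepsilon$, if and only if $eAe$ has one.

(ii) $A\otimes\mathcal C_s$ is symmetric if and only if $A$ is. It has a supersymmetrizing form of parity $\varepsilon$ if and only if $A$ has one of parity $\varepsilon+s$.
\end{lem}

\begin{proof}
Forms of either kind restrict to truncations by even idempotents, and can be tensored together. This gives (i), because $A$ is an even idempotent truncation of a matrix superalgebra over $eAe$. It also gives the ``if'' parts of (ii), because $\mathcal C_1$ has a symmetrizing form and an odd supersymmetrizing form. The ``only if'' parts are \cite[Lemma 3.24]{Kl} and \cite[Lemma 8.6]{LS1}.
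\end{proof}

\subsection{Cyclotomic quiver Hecke superalgebras}\label{ss:QH}

A Cartan superdatum is a symmetrizable Cartan datum with matrix $(a_{ij})_{i,j\in I}$ and a decomposition $I=I_{\bar0}\sqcup I_{\bar1}$ such that $a_{ij}$ is even whenever $i\in I_{\bar1}$. Put $p(i)=0$ on $I_{\bar0}$ and $p(i)=1$ on $I_{\bar1}$. The set $I$ may be infinite, since each argument involves only finitely many vertices.

Put $Q_{ii}=0$. For $i\ne j$, choose $Q_{ij}(u,v)=Q_{ji}(v,u)$ to be a linear combination of monomials $u^av^b$ with $a(\alpha_i|\alpha_i)+b(\alpha_j|\alpha_j)=-2(\alpha_i|\alpha_j)$. We require that $u^{-a_{ij}}$ has nonzero coefficient, and that only even powers of $u$ occur if $i$ is odd.

For $\alpha\in Q_+$ of height $n$, let $I^\alpha$ be the set of words $\bi=(i_1,\dots,i_n)$ of weight $\alpha$. The algebra $R_\alpha$ \cite[Definition 3.1]{KKT} is generated by orthogonal idempotents $e(\bi)$ with sum $1$, dots $x_1,\dots,x_n$ commuting with them, and crossings $\tau_1,\dots,\tau_{n-1}$ with $\tau_re(\bi)=e(s_r\bi)\tau_r$. Writing $p_k=p(i_k)$, the other relations, to be multiplied on the right by $e(\bi)$, are
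\begin{gather*}
x_kx_l=(-1)^{p_kp_l}x_lx_k\quad(k\ne l),\qquad
\tau_rx_k=(-1)^{p_rp_{r+1}p_k}x_k\tau_r\quad(k\ne r,r+1),\\
\tau_rx_{r+1}-(-1)^{p_rp_{r+1}}x_r\tau_r=x_{r+1}\tau_r-(-1)^{p_rp_{r+1}}\tau_rx_r=\delta_{i_r,i_{r+1}},\\
\tau_r^2=Q_{i_ri_{r+1}}(x_r,x_{r+1}),\qquad
\tau_r\tau_s=(-1)^{p_rp_{r+1}p_sp_{s+1}}\tau_s\tau_r\quad(|r-s|>1),\\
\tau_{r+1}\tau_r\tau_{r+1}-\tau_r\tau_{r+1}\tau_r
=\delta_{i_r,i_{r+2}}\bigl((-1)^{p_{r+1}}(x_{r+2}-x_r)\bigr)^{p_r}\,
\frac{Q_{i_ri_{r+1}}(x_{r+2},x_{r+1})-Q_{i_ri_{r+1}}(x_r,x_{r+1})}{x_{r+2}^{1+p_r}-x_r^{1+p_r}}.
\end{gather*}
The parities of $x_ke(\bi)$ and $\tau_re(\bi)$ are $p_k$ and $p_rp_{r+1}$. Let $\mathcal P$ be the subalgebra generated by the dots and idempotents. By the PBW theorem \cite[Corollary 3.15]{KKT}, $\mathcal P$ is a sum of skew polynomial rings, and $R_\alpha$ is free over $\mathcal P$ on either side with basis $\{\tau_w\mid w\in\Sym_n\}$. The cyclotomic quotient is $R^\Lambda_\alpha=R_\alpha/\mathcal I_\alpha$, where $\mathcal I_\alpha$ is generated by the elements $x_1^{d_{i_1}}e(\bi)$. These algebras are $\Z$-graded, with dots in positive degrees.

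Let $G$ be the $\Z_2$-vector space with basis $\{\bar i\mid i\in I_{\bar1}\}$, and put $\bar i=0$ for even $i$. Fix a total order on $I$. The relations are homogeneous for the $G$-grading
\[
\deg e(\bi)=0,\qquad \deg x_ke(\bi)=\bar i_k,\qquad \deg\tau_re(\bi)=p_rp_{r+1}\,\overline{\min(i_r,i_{r+1})}.
\]
The sum of the coordinates of the degree is the parity. \textbf{From now on ``graded'' means $G$-graded}, unless we say otherwise. For $S\subseteq I_{\bar1}$, let $\chi_S:G\to\{\pm1\}$ be the character with $\chi_S(\bar i)=-1$ exactly for $i\in S$. Define
\[
\sigma_S(a)=\chi_S(\deg a)\,a .
\]
In particular, $\sigma_{I_{\bar1}}=\phi$.

\begin{lem}\label{lem:diag}
Let $c_{ij}=c_{ji}\in\{\pm1\}$, with $c_{ii}=1$. There is an even unit of $R_\alpha$, conjugation by which fixes $\mathcal P$ and multiplies each $\tau_re(\bi)$ by $c_{i_ri_{r+1}}$.
\end{lem}

\begin{proof}
Take $\sum_\bi\bigl(\prod_{k<l,\ i_k>i_l}c_{i_ki_l}\bigr)e(\bi)$.
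\end{proof}

\subsection{Weights, induction and restriction}

Let $\wt(\Lambda)$ be the set of weights of the integrable highest weight module $V(\Lambda)$, and call its elements simply \emph{weights}. The height of the weight $\Lambda-\alpha$ means $\hgt\alpha$. We use the following facts from \cite[Chapters 3 and 11]{Kac}. Root strings of weights are finite and unbroken, and $\wt(\Lambda)$ is stable under the Weyl group $W$. Each orbit contains a unique dominant weight. Each weight other than $\Lambda$ can be raised by some simple root. Finally,
\begin{equation}\label{eq:nondeg}
\text{if $\Lambda-\alpha\in\wt(\Lambda)$, every component of $\supp\alpha$ contains a vertex $j$ with $d_j>0$.}
\end{equation}
The next lemma is extracted from the proof of \cite[Proposition 11.2]{Kac}.

\begin{lem}\label{lem:path}
Let $\mu<\lambda$ be weights, with $\mu$ dominant. Then $\pair k\lambda\ge1$ for some $k\in\supp(\lambda-\mu)$.
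\end{lem}

\begin{proof}
Put $\gamma=\lambda-\mu$ and $J=\supp\gamma$, and suppose that $\pair j\lambda\le0$ for all $j\in J$. Write $\Lambda-\lambda=\beta'+\beta''$, with $\beta'$ supported on $J$ and $\beta''$ outside $J$. For $j\in J$ we have $\pair j\gamma\le0$, while
\[
\pair j{\beta'}=d_j+\bigl(-\pair j{\beta''}\bigr)+\bigl(-\pair j\lambda\bigr)
\]
is a sum of three non-negative terms. Hence $(\gamma|\beta')$ is both $\le0$ and $\ge0$, and all these terms vanish. Thus $J$ is a union of components of $\supp(\Lambda-\mu)$ on which $\Lambda$ vanishes. This contradicts \eqref{eq:nondeg}.
\end{proof}

Put $e(\beta,i)=\sum_{\bj\in I^\beta}e(\bj,i)$; the idempotents $e(i,\beta)$ and $e(\beta,i^k)$ are defined similarly. We have the adjoint functors
\[
F_iM=R^\Lambda_{\beta+\alpha_i}e(\beta,i)\otimes_{R^\Lambda_\beta}M,\qquad E_iN=e(\beta,i)N .
\]

\begin{thm}[{\cite[Sections 7--10]{KKO}}]\label{thm:KKO}
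The algebra $R^\Lambda_\alpha$ is finite-dimensional, and is nonzero if and only if $\lambda=\Lambda-\alpha$ is a weight. The functors $E_i$ and $F_i$ are exact. For any $R^\Lambda_\alpha$-supermodule $M$ there are isomorphisms of ungraded modules $E_iF_jM\cong F_jE_iM$ for $i\ne j$, and
\[
E_iF_iM\oplus M^{\oplus\max(0,-\pair i\lambda)}\cong F_iE_iM\oplus M^{\oplus\max(0,\pair i\lambda)} .
\]
\end{thm}

The isomorphisms in \cite{KKO} come from isomorphisms of superbimodules; we have only forgotten the shifts of degree and parity. For $I_{\bar1}=\emptyset$ the theorem holds in any characteristic \cite{KK}. It implies that the dots are nilpotent in $R^\Lambda_\alpha$.

\section{Frobenius forms of cyclotomic quiver Hecke superalgebras}\label{sec:frob}

This section proves the following theorem.

\begin{thm}\label{thm:frob}
Let $S_0=\{i\in I_{\bar1}\mid d_i\equiv\pi\pmod 2\}$. Then $R^\Lambda_\alpha$ has a non-degenerate form $t$ of parity $\pi$ such that $t(ab)=t(b\,\sigma_{S_0}(a))$ for all $a,b$.
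\end{thm}

The computation of the Nakayama automorphism is due to Li and Shi \cite[Theorem 1.1]{LS2}, who use the Kac--Moody $2$-supercategory, and we claim no novelty for it. We give an independent proof because we need it in terms of the $\sigma_S$ and over any field. Our form is an iterated residue, modelled on the formula for the trace of an affine Hecke algebra \cite{Op}. The proof of non-degeneracy uses a map introduced by Kang and Kashiwara \cite{KK}.

\subsection{Intertwiners and constant terms}

Write $R=R_\alpha$ and $y_k=\sum_\bi x_k^{1+p(i_k)}e(\bi)$. The $y_k$ are central in $\mathcal P$, and their symmetric polynomials are central in $R$. Inverting the nonzero symmetric polynomials gives an algebra
\[
\widetilde R=\bigoplus_w\mathcal K\tau_w\supseteq R,\qquad \mathcal K=\Bbbk(y_1,\dots,y_n)\otimes_{\Bbbk[y_1,\dots,y_n]}\mathcal P .
\]
Define
\[
\theta_r=\sum_{\bi:\ i_r=i_{r+1}}\frac{(x_{r+1}-x_r)^{p(i_r)}}{y_{r+1}-y_r}\,e(\bi),\qquad \varphi_r=\tau_r-\theta_r .
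\]
The defining relations give
\begin{equation}\label{eq:phi}
\varphi_rx_ke(\bi)=(-1)^{p_rp_{r+1}p_k}x_{s_r(k)}\varphi_re(\bi),\qquad
\varphi_r^2e(\bi)=\widetilde Q_{i_ri_{r+1}}(y_r,y_{r+1})e(\bi).
\end{equation}
Here $\widetilde Q_{ij}$ is $Q_{ij}$ rewritten in the variables $y$ if $i\ne j$, and $\widetilde Q_{ii}(u,v)=-(u+v)^{p(i)}/(u-v)^2$. We have $\widetilde Q_{ij}(u,v)=\widetilde Q_{ji}(v,u)$. The numerator and denominator of $\widetilde Q_{ij}$ have scalar leading coefficients with respect to each variable.

The products $\varphi_w$, taken along fixed reduced expressions, are unitriangularly related to the $\tau_w$. Therefore $\widetilde R$ is graded by $\Sym_n$, with components
\[
\widetilde R_w=\mathcal K\varphi_w=\{a\mid ay_k=y_{w(k)}a\text{ for all }k\}.
\]
Let $\pr$ be the projection to $\widetilde R_1=\mathcal K$.

For $g\in\Bbbk(y_1,\dots,y_n)$, let $\ct(g)$ be the constant term of its expansion in $\Bbbk((y_1^{-1}))\cdots((y_n^{-1}))$. Every element of $\mathcal K$ is uniquely a sum $\sum g_{\bi,\kappa}(y)x^\kappa e(\bi)$, where $\kappa\in\{0,1\}^n$ is supported on the positions of odd letters of $\bi$. Let $\CT$ send this element to $\sum_\bi\ct(g_{\bi,0})$. Then $\CT(ab)=\CT(ba)$ on $\mathcal K$. Finally, put
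\[
\omega=\sum_\bi\prod_{k<l}\widetilde Q_{i_ki_l}(y_k,y_l)^{-1}e(\bi),\qquad
z=\sum_\bi x_1^{d_{i_1}-1}\cdots x_n^{d_{i_n}-1}e(\bi),
\]
and define
\[
t_\alpha(a)=\CT\bigl(\pr(a)\,\omega z^{-1}\bigr)\qquad(a\in\widetilde R).
\]
By \eqref{eq:phi}, $\omega$ is central. The element $z$ has parity $\pi$, and hence so does $t_\alpha$.

Put $\nu(a)=z^{-1}az$ and $\eta_i=p(i)(d_i+1)$. Using \eqref{eq:phi} we find
\begin{equation}\label{eq:nu}
\nu(x_ke(\bi))=(-1)^{p_k\pi+\eta_{i_k}}x_ke(\bi),\qquad
\nu(\tau_re(\bi))=(-1)^{p_rp_{r+1}\pi+\eta_{i_r}\eta_{i_{r+1}}}\tau_re(\bi).
\end{equation}
Indeed, the second formula holds with $\varphi_r$ in place of $\tau_r$, and it holds for $\theta_r$ by the first. In particular, $\nu$ preserves $R$.

\subsection{The twisted trace property}

\begin{prop}\label{prop:trace}
We have $t_\alpha(ba)=t_\alpha(a\nu(b))$ for $a,b\in R$, and $t_\alpha(\mathcal I_\alpha)=0$.
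\end{prop}

\begin{proof}
We first locate the poles of the components of $a\in R$. The operator $D_{kl}:a\mapsto ay_k-y_la$ preserves $R$, and acts on $\widetilde R_w$ as left multiplication by $y_{w(k)}-y_l$. Applying all $D_{kl}$ with $k\ne l$ shows that $\prod_{k\ne l}(y_k-y_l)\pr(a)\in\mathcal P$. Now let $g\varphi_r$ be the component of $a$ in $\widetilde R_{s_r}$, and apply only the $D_{kl}$ with $k\notin\{r,r+1\}$ and $l\ne k$. This gives $\delta\cdot(\pr(a)+g\varphi_r)\in R$, where $\delta$ is the product of the corresponding factors $y_k-y_l$. By the PBW theorem, $\delta g\in\mathcal P$. Note that no factor of $\delta$ involves both $y_r$ and $y_{r+1}$.

It suffices to prove the identity for $a\in R$ and for $b\in\mathcal K$ or $b=\varphi_r$, since it then holds for the generators of $R$. For $b\in\mathcal K$ it follows from the trace property of $\CT$. For $b=\varphi_r$, put $h=\pr(az^{-1}\varphi_r)\omega=g\varphi_rz^{-1}\varphi_r\omega$. Then
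\[
t_\alpha(a\nu(\varphi_r))=\CT(h),\qquad t_\alpha(\varphi_ra)=\CT(\varphi_rh\varphi_r^{-1}).
\]
In $h$, the element $\varphi_r^2$ cancels the factor of $\omega$ indexed by $(r,r+1)$. So the coefficients of $h$ have denominators that are products of polynomials in at most two variables, none involving both $y_r$ and $y_{r+1}$. The inverse of each such polynomial has the same expansion after $y_r$ and $y_{r+1}$ are interchanged in the order of expansion. Hence $\ct(h_{\bi,0})=\ct(s_rh_{\bi,0})$ for every $\bi$. By \eqref{eq:phi}, the two displayed constant terms agree.

The expansion of $\pr(a)\omega$ contains no negative powers of $y_1$. Therefore $t_\alpha(x_1^{d_{i_1}}e(\bi)a)=0$ for $a\in R$, and the first assertion gives $t_\alpha(\mathcal I_\alpha)=0$.
\end{proof}

\subsection{Non-degeneracy}

\begin{prop}\label{prop:rad}
If $h\in R$ and $t_\alpha(Rh)=0$, then $h\in\mathcal I_\alpha$.
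\end{prop}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. By Proposition \ref{prop:trace} such elements $h$ form a two-sided ideal. So we may assume that $h\in Re$, where $e=e(\beta,i)$ and $\alpha=\beta+\alpha_i$.

\emph{Step 1: a pairing.} Put $x=x_ne$ and $B=R_\beta\otimes\Bbbk[x]\subseteq eRe$. Let $B'\subseteq e\widetilde Re$ be obtained from $B$ by inverting the monic polynomials in $y_n$ whose coefficients are symmetric polynomials in $y_1,\dots,y_{n-1}$. Taking norms, we see that every polynomial in the $y_k$ with scalar leading coefficient in $y_n$ is a unit of $B'$. The ring $B'$ embeds in the ring $\widehat B$ of skew Laurent series $\sum_{k\le k_0}b_kx^k$ with $b_k\in R_\beta$. Let $\widehat{\mathcal I}\subseteq\widehat B$ be the ideal of series with all coefficients in $\mathcal I_\beta$.

For $1\le r\le n$, put
\[
\Theta_r=\tau_{n-1}\cdots\tau_r,\qquad\Theta'_r=\tau_r\cdots\tau_{n-1},\qquad
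\Phi_r=\varphi_{n-1}\cdots\varphi_r,\qquad\Phi_r'=\varphi_r\cdots\varphi_{n-1}.
\]
The PBW theorem gives decompositions $eR=\bigoplus_rB\Theta_r$ and $Re=\bigoplus_r\Theta_r'B$ into free $B$-modules of rank one. We have
\begin{equation}\label{eq:tri}
e\Theta_r\in e\Phi_r+\sum_{s>r}B'\Phi_s,\qquad \Theta_r'e\in\Phi_r'e+\sum_{s>r}\Phi_s'B'.
\end{equation}
The first follows by descending induction on $r$, since $e\Phi_{r+1}\theta_r\in B'\Phi_{r+1}$ and $\Phi_s$ supercommutes with $\tau_r$ for $s>r+1$. The second is symmetric.

Let $\pr'$ be the projection onto $\bigoplus_{w(n)=n}\widetilde R_w$. By \eqref{eq:phi},
\[
\pr'\bigl(\Phi_r\Phi_s'e(\bj,i)\bigr)=\delta_{rs}\prod_{k=r}^{n-1}\widetilde Q_{j_ki}(y_k,y_n)\,e(\bj,i).
\]
Together with \eqref{eq:tri}, this shows that the matrix $U=\bigl(\pr'(e\Theta_r\Theta_s'e)\bigr)_{r,s}$ is invertible over $B'$. Let $\omega'=(\Phi_1\Phi_1'e)^{-1}$, which is the product of the factors of $\omega e$ involving $y_n$. For $a\in eR$ and $b\in Re$, define
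\[
\langle a,b\rangle=\pr'(ab)\,\omega'x^{-d_i}\in B' .
\]
This is left $B$-linear in $a$. Since $\ct$ is computed by first expanding in $y_n^{-1}$, the value $t_\alpha(ab)$ is obtained by applying $t_\beta$ to the coefficient of $x^{-1}$ in $\langle a,b\rangle$. Replace $a$ by $b_0x^ka$, with $b_0\in R_\beta$ and $k\ge0$, and use the induction hypothesis. We obtain
\begin{equation}\label{eq:int}
\langle a,h\rangle\in B+\widehat{\mathcal I}\qquad(a\in eR).
\end{equation}

\emph{Step 2: pairing with the cyclotomic ideal.} For $a\in eR$, let $\tp(a)\in B$ be the coefficient of $\Theta_1$. By \eqref{eq:tri}, the component of $a$ in $\bigoplus_{w(1)=n}\widetilde R_w$ is $\tp(a)\Phi_1$. For $c\in Re(i,\beta)$, put $c^\flat=cx_1^{d_i}\Theta_1'\in\mathcal I_\alpha e$. We claim that
\begin{equation}\label{eq:top}
\langle a,c^\flat\rangle\equiv\pm\tp(ac)\pmod{\widehat{\mathcal I}},
\end{equation}
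with a sign independent of $a$ and $c$. Expand $\Theta_1'e$ by \eqref{eq:tri}. For $s>1$, the element $\Phi_s'$ does not involve the first strand, so $e(i,\beta)x_1^{d_i}\Phi_s'e\in\Phi_s'\mathcal I_\beta$. These terms contribute elements of $\widehat{\mathcal I}$. The remaining term is $c\,x_1^{d_i}\Phi_1'e=\pm c\,\Phi_1'x^{d_i}$, and it contributes $\pm\tp(ac)\Phi_1\Phi_1'\omega'=\pm\tp(ac)$.

\emph{Step 3: the values $\tp(e\Theta_rc)$, $1\le r\le n$, can be prescribed arbitrarily in $B$.} Let $B^\dagger=\Bbbk[x_1]\otimes R_\beta\subseteq e(i,\beta)Re(i,\beta)$, and take $c=\sum_{s=1}^n\tau_{s-1}\cdots\tau_1c_s$ with $c_s\in B^\dagger$. If $s<r$, every permutation occurring in $\Theta_r\tau_{s-1}\cdots\tau_1c_s$ sends $1$ into $\{1,\dots,s\}$, so this term contributes nothing. The term $s=r$ contributes $\tp(e\Theta_1c_r)$. The map $c_r\mapsto\tp(e\Theta_1c_r)$ is a bijection $B^\dagger\to B$: modulo terms with fewer crossings, it relabels PBW monomials up to sign. So we can choose $c_n,c_{n-1},\dots,c_1$ in turn.

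\emph{Step 4.} By \eqref{eq:int}, \eqref{eq:top} and Step 3, there is $c$ such that $\langle e\Theta_r,h-c^\flat\rangle\in\widehat{\mathcal I}$ for all $r$. Write $h-c^\flat=\sum_s\Theta_s'h_s$ with $h_s\in B$. Since $U$ and $\omega'x^{-d_i}$ are invertible, each $h_s$ lies in $\widehat{\mathcal I}\cap B\subseteq\mathcal I_\alpha$. Hence $h\in\mathcal I_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:frob}]
By Propositions \ref{prop:trace} and \ref{prop:rad}, $t_\alpha$ induces a non-degenerate form on $R^\Lambda_\alpha$ with Nakayama automorphism $\nu$. By \eqref{eq:nu}, $\nu$ agrees with $\sigma_{S_0}$ on dots and on crossings of equal colours. On the other crossings they differ by signs that depend symmetrically on the two colours. Lemma \ref{lem:diag} gives an even unit $u$ with $\sigma_{S_0}(a)=u\nu(a)u^{-1}$. Take $t(a)=t_\alpha(au)$.
\end{proof}

\section{Blocks of the graded module categories}\label{sec:blocks}

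For a weight $\lambda=\Lambda-\alpha$, let $\Mod_\lambda$ be the category of finite-dimensional graded $R^\Lambda_\alpha$-modules, with maps of degree $0$. The group $G$ acts on it by shifts $M\mapsto M\langle g\rangle$. A \emph{block} of $\Mod_\lambda$ is a class of simple objects for the equivalence relation generated by nonsplit extensions. Each object is the direct sum of its block components. A short exact sequence in $\Mod_\lambda$ that splits as a sequence of ungraded modules also splits in $\Mod_\lambda$: take the degree $0$ part of a section. The symbols $\Hom$ and $\End$ always refer to ungraded modules.

\subsection{Simple modules and divided powers}

The (odd) nilHecke algebra $R_{k\alpha_i}$ is a matrix algebra of size $k!$ over the ring of (odd) symmetric polynomials, with homogeneous matrix units \cite{KhL,EKL}. So the dimension of any finite-dimensional module is divisible by $k!$. The module $L(i^k)=R_{k\alpha_i}/\sum_rR_{k\alpha_i}x_r$ has dimension $k!$. It is therefore absolutely simple, and it embeds in every nonzero finite-dimensional module on which the dots are nilpotent.

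Let $b$ be a diagonal matrix unit, placed on the last $k$ strands of $e(\beta,i^k)$. Define exact, adjoint functors
\[
F_i^{(k)}M=R^\Lambda_{\beta+k\alpha_i}b\otimes_{R^\Lambda_\beta}M,\qquad E_i^{(k)}N=bN .
\]
They commute with shifts. The matrix units supercommute with $R_\beta$, so for graded $M$ we have isomorphisms of ungraded modules
\begin{equation}\label{eq:div}
F_i^kM\cong(F_i^{(k)}M)^{\oplus k!},\qquad E_i^kM\cong(E_i^{(k)}M)^{\oplus k!}.
\end{equation}

The next two lemmas are graded versions of standard facts; compare \cite{CR,KhL,KKO}.

\begin{lem}\label{lem:kernel}
For $0\le a\le n$, the joint kernel of $x_1,\dots,x_a$ on $L(i^n)$ has dimension $(n-a)!$.
\end{lem}

\begin{proof}
The nilpotent operator $x_1$ satisfies $x_1^{n-1}\ne0$, because the cyclotomic quotient of $R_{n\alpha_i}$ with $d_i=n-1$ is zero. Hence $0\subsetneq\ker x_1\subsetneq\dots\subsetneq\ker x_1^n$. These are modules for the nilHecke algebra on the last $n-1$ strands, so each of the $n$ quotients has dimension at least $(n-1)!$. It follows that $\ker x_1$ has dimension $(n-1)!$ and is isomorphic to $L(i^{n-1})$. Now iterate.
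\end{proof}

\begin{lem}\label{lem:simple}
Let $M$ be a simple object of $\Mod_\lambda$.

(i) $M$ is absolutely simple as an ungraded module. Every simple ungraded $R^\Lambda_\alpha$-module arises in this way.

(ii) Each of $F_i^{(k)}M$ and $E_i^{(k)}M$ is zero or indecomposable.
\end{lem}

\begin{proof}
(i) We use induction on $\hgt\alpha$. Let $n=\varepsilon_i(M)$ be maximal with $E_i^nM\ne0$; if $\alpha\ne0$, then $n>0$ for some $i$. Put $\gamma=\alpha-n\alpha_i$. Choose a simple graded $R_\gamma$-submodule $M_0$ of the joint kernel of the last $n$ dots on $E_i^nM$. It is absolutely simple by induction, and $E_iM_0=0$. Thus $M_0\boxtimes L(i^n)$ is absolutely simple, and $M$ is a quotient of the $R_\alpha$-module $Y$ induced from it.

By the PBW theorem, $e(\gamma,i^n)Y=M_0\boxtimes L(i^n)$. So $Y$ has a unique maximal submodule, namely the largest submodule killed by $e(\gamma,i^n)$, and this submodule is graded. Therefore $M$ is simple as an ungraded module and is determined by $M_0$ and $n$. Moreover,
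\begin{equation}\label{eq:Delta}
E_i^nM=M_0\boxtimes L(i^n).
\end{equation}
Restriction embeds $\End(M)$ in the endomorphism ring of \eqref{eq:Delta}, which is $\Bbbk$. The last assertion follows by taking a graded composition series of the regular module.

(ii) Let $L$ and $N$ be simple with $\Hom(L,E_i^kN)=\Hom(F_i^kL,N)\ne0$. Put $a=\varepsilon_i(L)$ and $n=\varepsilon_i(N)$. Then $n\ge a+k$, since $L\subseteq E_i^kN$. Also $n\le a+k$, since every word of $F_i^kL$ is a shuffle of a word of $L$ with $i^k$.

A homomorphism $L\to E_i^kN$ is determined by its restriction to $L_0\subseteq E_i^aL$. By \eqref{eq:Delta} and Lemma \ref{lem:kernel}, this restriction takes values in an $R_\gamma$-module isomorphic to $N_0^{\oplus k!}$. Hence $L_0\cong N_0$, so each of $L$ and $N$ determines the other, and $\dim\Hom(L,E_i^kN)\le k!$. By \eqref{eq:div},
\[
\dim\Hom(L,E_i^{(k)}N)=\dim\Hom(F_i^{(k)}L,N)\le1 .
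\]
So $E_i^{(k)}N$ has a simple socle and $F_i^{(k)}L$ has a simple head, whenever they are nonzero.
\end{proof}

\subsection{Transport of blocks}

Consider the \emph{split} Grothendieck group, with rational coefficients, of all finite-dimensional ungraded $R^\Lambda_\alpha$-modules. Let $\mathsf K_\lambda$ be the subspace spanned by the classes of objects of $\Mod_\lambda$. By the Krull--Schmidt theorem, modules with equal classes are isomorphic. By Theorem \ref{thm:KKO}, the functors induce operators $e_i,f_i$ on $\bigoplus_\lambda\mathsf K_\lambda$, with $[e_i,f_j]=\delta_{ij}\pair i\lambda$ on $\mathsf K_\lambda$. For each $i$ this is an integrable $\mathfrak{sl}_2$-module.

\begin{prop}\label{prop:transport}
If $1\le k\le\pair i\lambda$, then $F_i^{(k)}$ sends the objects of any one block of $\Mod_\lambda$ into a single block of $\Mod_{\lambda-k\alpha_i}$, and kills no nonzero object. The same holds for $E_i^{(k)}:\Mod_\lambda\to\Mod_{\lambda+k\alpha_i}$ if $1\le k\le-\pair i\lambda$. The resulting maps on blocks are $G$-equivariant.
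\end{prop}

\begin{proof}
Write $F=F_i^{(k)}$; the proof for $E_i^{(k)}$ is identical. By $\mathfrak{sl}_2$-theory, $f_i^k$ is injective on $\mathsf K_\lambda$. So $FL\ne0$ for simple $L$, and $FL$ lies in one block by Lemma \ref{lem:simple}.

Let $0\to L\to X\to L'\to0$ be exact with $L$ and $L'$ simple. If $FL$ and $FL'$ lie in different blocks, then $FX\cong FL\oplus FL'$. By \eqref{eq:div}, $f_i^k([X]-[L]-[L'])=0$. Hence $X\cong L\oplus L'$ as an ungraded module, and the sequence splits. This proves the first assertion. Equivariance is clear.
\end{proof}

\begin{thm}\label{thm:transitive}
For every weight $\mu$, the group $G$ acts transitively on the blocks of $\Mod_\mu$.
\end{thm}

\begin{proof}
We use induction on the height of $\mu$; the case $\mu=\Lambda$ is clear. Suppose first that $\pair i\mu=-k<0$. Every simple object $M$ of $\Mod_\mu$ has $E_i^{(k)}M\ne0$, and so is a quotient of $F_i^{(k)}L$ for some simple $L\in\Mod_{s_i\mu}$. Thus the map from the blocks of $\Mod_{s_i\mu}$ to those of $\Mod_\mu$ is surjective, and we are done.

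Now let $\mu\ne\Lambda$ be dominant, and put $\mathcal X=\{\lambda\in\wt(\Lambda)\mid\lambda>\mu\}$. If $\mu+\alpha_j\in\mathcal X$, then $\pair j{\mu+\alpha_j}\ge2$. By induction and Proposition \ref{prop:transport}, all composition factors of all $F_jM$, $M\in\Mod_{\mu+\alpha_j}$, belong to one $G$-orbit of blocks. Call it $o(\mu+\alpha_j)$. It contains every simple $L\in\Mod_\mu$ with $E_jL\ne0$, because $L$ is then a quotient of $F_jE_jL$. Every simple object has this property for some $j$, so we must show that these orbits coincide.

We extend $o$ to $\mathcal X$, by induction on $\hgt(\lambda-\mu)$, in such a way that
\begin{equation}\label{eq:o}
o(\lambda)=o(\lambda-\alpha_j)\qquad\text{whenever }\lambda,\ \lambda-\alpha_j\in\mathcal X.
\end{equation}
Let $\hgt(\lambda-\mu)\ge2$. Choose $k$ as in Lemma \ref{lem:path}. Then $\lambda-\alpha_k\in\mathcal X$, and we put $o(\lambda)=o(\lambda-\alpha_k)$. Suppose that also $\lambda-\alpha_j\in\mathcal X$, with $j\ne k$. Since $\pair k{\lambda-\alpha_j}\ge1$, the element $\lambda'=\lambda-\alpha_j-\alpha_k$ is a weight, and $\lambda'\ge\mu$. If $\lambda'\ne\mu$, then $o(\lambda-\alpha_j)=o(\lambda')=o(\lambda-\alpha_k)$ by induction.

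Suppose that $\lambda'=\mu$. The map $e_k:\mathsf K_{\lambda-\alpha_k}\to\mathsf K_\lambda$ is surjective, because $\pair k\lambda\ge1$. The map $f_j:\mathsf K_\lambda\to\mathsf K_{\lambda-\alpha_j}$ is nonzero, being an injection or a surjection between nonzero spaces. Hence $e_kf_j=f_je_k$ is nonzero on $\mathsf K_{\lambda-\alpha_k}=\mathsf K_{\mu+\alpha_j}$. So some $F_jM$ has a composition factor $L$ with $E_kL\ne0$, and $o(\mu+\alpha_j)=o(\mu+\alpha_k)$. This proves \eqref{eq:o}.

Every element of $\mathcal X$ can be raised to $\Lambda$ by simple roots within $\mathcal X$. So $o$ is constant.
\end{proof}

Since $G$ is abelian, all blocks of $\Mod_\lambda$ have the same stabilizer. We denote it by $G_\lambda$. Proposition \ref{prop:transport} gives
\begin{equation}\label{eq:mono}
G_\lambda\subseteq G_{\lambda-k\alpha_i}\quad\bigl(0\le k\le\pair i\lambda\bigr),\qquad G_{w\lambda}=G_\lambda\quad(w\in W).
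\end{equation}

\begin{lem}\label{lem:create}
If $i$ is odd and $\lambda$ is a weight with $\pair i\lambda\ge2$, then $\bar i\in G_{\lambda-\alpha_i}$.
\end{lem}

\begin{proof}
By \eqref{eq:mono} we may move up the $\alpha_i$-string and assume that $\lambda+\alpha_i$ is not a weight. Let $L\in\Mod_\lambda$ be simple, and let $x$ be the dot on the strand added by $F_i$. Since $E_iL=0$, the PBW theorem shows that $E_iF_iL=\sum_{k\ge0}x^k\otimes L$. By Theorem \ref{thm:KKO} this space has dimension at least $2\dim L$, so $x\otimes L\ne0$. Therefore $a\otimes v\mapsto(-1)^{|v|}ax\otimes v$ is a nonzero endomorphism of $F_iL$ of degree $\bar i$. Hence the block containing $F_iL$ also contains $(F_iL)\langle\bar i\rangle$.
\end{proof}

\section{(Super)symmetrizing forms on cyclotomic quiver Hecke superalgebras}\label{sec:QH}

\subsection{Inner sign automorphisms}

\begin{lem}\label{lem:inner}
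The automorphism $\sigma_S$ of $R^\Lambda_\alpha$ is inner if and only if $\chi_S$ is trivial on $G_{\Lambda-\alpha}$. In that case it is induced by an even unit, and by no odd unit.
\end{lem}

\begin{proof}
Write $A=R^\Lambda_\alpha$ and $\chi=\chi_S$. Suppose that $\sigma_S(a)=uau^{-1}$. On each graded module $M$, the map $v\mapsto\chi(\deg v)u^{-1}v$ is an $A$-endomorphism, natural in $M$. By Lemma \ref{lem:simple}, it acts on a simple object $L$ by a nonzero scalar $c(L)$. In particular $u$ is not odd. Clearly $c(L\langle g\rangle)=\chi(g)c(L)$. If $c(L)\ne c(L')$, the eigenspaces of this endomorphism split every extension of $L'$ by $L$. So $c$ is constant on blocks, and $\chi$ is trivial on $G_{\Lambda-\alpha}$.

Conversely, suppose that $\chi$ is trivial on $G_{\Lambda-\alpha}$. Choose a function $c$ from blocks to $\{\pm1\}$ with $c(\mathfrak b\langle g\rangle)=\chi(g)c(\mathfrak b)$. Let $\vartheta$ be the natural involution acting by $c(\mathfrak b)$ on the $\mathfrak b$-component of each object. On the regular module, $\vartheta$ is right multiplication by an element $u$ of degree $0$ with $u^2=1$. Right multiplication by an element $a$ of degree $g$ is a morphism $A\langle g\rangle\to A$. Naturality gives $au=\chi(g)ua$, as required.
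\end{proof}

\begin{lem}\label{lem:comb}
Let $\mu=\Lambda-\alpha$ be a dominant weight, and let $i$ be active for $\alpha$. There is a weight $\lambda$ with $\lambda-\alpha_i\ge\mu$ and $\pair i\lambda\ge2$.
\end{lem}

\begin{proof}
Here $\alpha=\alpha^+$. Let $C$ be the component of $\supp\alpha$ containing $i$. If $d_i\ge2$, take $\lambda=\Lambda$. If $d_j>0$ for some $j\in C\setminus\{i\}$, choose a path $j=k_1,\dots,k_s,i$ of distinct vertices in $C$. Then $\lambda=\Lambda-\alpha_{k_1}-\dots-\alpha_{k_s}$ is a weight, and $\pair i\lambda\ge-a_{ik_s}\ge2$.

In the remaining case, \eqref{eq:nondeg} and Definition \ref{def:active} give $d_i=1$, $d_j=0$ on $C\setminus\{i\}$, and $m_i\ge2$. Put $b_0=2$, and $b_t=1$ for $t\ge1$. Choose a longest sequence of distinct vertices $i=j_0,j_1,\dots,j_s$ in $C$ with the following property: for each $t<s$, the vertex $j_{t+1}$ is the only neighbour of $j_t$ in $C$ apart from $j_{t-1}$, and
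\[
a_{j_tj_{t+1}}=-b_t,\qquad a_{j_{t+1}j_t}=-1 .
\]
Let $\mathcal N$ be the set of neighbours of $j_s$ in $C$ apart from $j_{s-1}$. It is disjoint from the sequence. For $k\in\mathcal N$, the number $-a_{j_sk}$ is a positive multiple of $b_s$. Dominance of $\mu$ at $j_0,\dots,j_s$ gives successively
\begin{equation}\label{eq:chain}
2\le m_{j_0}\le\dots\le m_{j_s},\qquad \sum_{k\in\mathcal N}(-a_{j_sk})m_k\ge2b_s .
\end{equation}

Put $n_k=\min(m_k,-a_{kj_s})$ and $\gamma=\sum_{k\in\mathcal N}n_k\alpha_k$. We claim that $-\pair{j_s}\gamma\ge2b_s$. Otherwise $\mathcal N=\{k\}$, $a_{j_sk}=-b_s$ and $n_k=1$. Then \eqref{eq:chain} gives $m_k\ge2$, so $a_{kj_s}=-1$, and the sequence could be extended. This proves the claim.

Now subtract from $\Lambda$, in this order,
\[
\alpha_{j_0},\ \dots,\ \alpha_{j_s},\qquad n_k\alpha_k\ \ (k\in\mathcal N),\qquad \alpha_{j_s},\ \dots,\ \alpha_{j_1}.
\]
At each step the pairing with the relevant coroot is at least the multiple being subtracted. On the return trip this follows from the claim at $j_s$, and the pairing is $1-2+2=1$ at each later vertex. The result $\lambda$ is therefore a weight, and $\pair i\lambda\ge1-2+4=3$. Finally, $\lambda-\alpha_i\ge\mu$ by \eqref{eq:chain}.
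\end{proof}

\begin{prop}\label{prop:stab}
The group $G_{\Lambda-\alpha}$ is spanned by the elements $\bar i$ with $i$ active for $\alpha$.
\end{prop}

\begin{proof}
By \eqref{eq:mono} we may assume that $\mu=\Lambda-\alpha$ is dominant. Let $i$ be active, and take $\lambda$ from Lemma \ref{lem:comb}. Then $\bar i\in G_{\lambda-\alpha_i}$ by Lemma \ref{lem:create}. By Lemma \ref{lem:path}, we can descend from $\lambda-\alpha_i$ to $\mu$ by steps $\lambda'\mapsto\lambda'-\alpha_k$ with $\pair k{\lambda'}\ge1$. So $\bar i\in G_\mu$ by \eqref{eq:mono}.

Let $i$ be inactive. By Lemma \ref{lem:inner}, it remains to show that $\sigma_{\{i\}}$ is inner. If $m_i=0$, it is the identity. Otherwise $m_i=d_i=1$, and $d_j=0$ on the rest of the component $C$ of $\supp\alpha$ containing $i$. Suppose that $e(\bi)\ne0$ in $R^\Lambda_\alpha$, and let $i_r$ be the first letter of $\bi$ lying in $C$. The earlier letters are distinct from $i_r$ and not adjacent to it, so invertible crossings move $i_r$ to the front. Hence $x_r^{d_{i_r}}e(\bi)=0$. This forces $i_r=i$ and $x_re(\bi)=0$. Thus all dots of colour $i$ vanish, and there is no crossing of two strands of colour $i$. Now $\sigma_{\{i\}}$ is inner by Lemma \ref{lem:diag}.
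\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inner}]
By Lemma \ref{lem:simple} and Theorem \ref{thm:transitive}, any two simple $R^\Lambda_\alpha$-modules are linked by a chain of nonsplit extensions. This is (i). Part (ii) follows from Lemma \ref{lem:inner} and Proposition \ref{prop:stab}.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{thm:QH}]
Let $t$ and $S_0$ be as in Theorem \ref{thm:frob}. The non-degenerate forms on $R^\Lambda_\alpha$ are the forms $t_u(a)=t(au)$ with $u$ a unit. The form $t_u$ has parity $\varepsilon$ exactly when $u$ has parity $\varepsilon+\pi$. It satisfies $t_u(ab)=t_u(b\,\phi^k(a))$ for all $a,b$ exactly when conjugation by $u$ equals $\phi^k\sigma_{S_0}$. Note that
\[
\phi^k\sigma_{S_0}=\sigma_{S_k},\qquad S_k=\{i\in I_{\bar1}\mid d_i\equiv\pi+k\pmod 2\}.
\]
By Theorem \ref{thm:inner} and Lemma \ref{lem:inner}, such a $u$ exists if and only if $S_k$ contains no active vertex. It can then be chosen even, and it is never odd.

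Taking $k=0$ gives (iii). For (ii), use \eqref{eq:super}. The parity must be $\varepsilon=\pi$, so $k=1+\pi$, and $S_k$ is the set of odd vertices with $d_i$ odd.

In the same way, $R^\Lambda_\alpha$ is symmetric if and only if $\pi=0$ and $d_i$ is odd for all active $i$. It remains to see that the second condition implies the first. Reflection at an odd vertex $j$ changes $m_j$ by an integer congruent to $d_j$ modulo $2$, so $\pi=\sum_{j\in I_{\bar1}}(d_j+1)m_j^+$. Any $j$ contributing to this sum has $d_j$ even and $m_j^+>0$, and is therefore active. This proves (i).
\end{proof}

\section{(Super)symmetrizing forms on cyclotomic Hecke-Clifford algebras}\label{sec:HC}

Put $\epsilon=q-q^{-1}$. The affine Hecke-Clifford algebra has even generators $T_1,\dots,T_{n-1}$, commuting even generators $X_1^{\pm1},\dots,X_n^{\pm1}$, and odd generators $C_1,\dots,C_n$ of $\mathcal C_n$. The $T_i$ satisfy the braid relations, and
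\begin{gather*}
T_i^2=\epsilon T_i+1,\qquad T_iC_i=C_{i+1}T_i,\qquad X_iC_i=C_iX_i^{-1},\\
T_iX_i=X_{i+1}T_i-\epsilon(X_{i+1}+C_iC_{i+1}X_i).
\end{gather*}
In addition, $T_i$ commutes with $X_j$ and $C_j$ for $j\ne i,i+1$, and $X_i$ commutes with $C_j$ for $j\ne i$. The algebra $\HH^f(n)$ is the quotient by the ideal generated by \eqref{eq:f}.

It has the basis $X^\kappa C^\beta T_w$, with $0\le\kappa_j<\ell$, $\beta\in\{0,1\}^n$ and $w\in\Sym_n$. The coefficient $\tau^f$ of $1$ in this basis is a non-degenerate form; see \cite[Theorem 3.6, Corollary 3.14]{BK} and \cite[Proposition 5.4]{LS1}. Put $Y=X_1\cdots X_n$. We quote the following.

\begin{thm}[{\cite[Theorem 1.1, Corollary 6.4]{LS1}}]\label{thm:LS}
If $\Sigma=\emptyset$, then $h\mapsto\tau^f(hY^m)$ is an even supersymmetrizing form on $\HH^f(n)$. If $\Sigma=\emptyset$ or $\Sigma=\{1\}$, and $\Delta$ is invertible, then $\HH^f(n)$ is symmetric.
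\end{thm}

\subsection{Two special factors}

\begin{prop}\label{prop:ss}
If $\Sigma=\{1,-1\}$, then $h\mapsto\tau^f(hY^{m+1})$ is a symmetrizing form on $\HH^f(n)$.
\end{prop}

\begin{proof}
Let $D=\prod_j(X_j-X_j^{-1})$. We claim that $Dh=\phi(h)D$ in the affine algebra. Clearly $D$ commutes with each $X_j$ and anticommutes with each $C_j$. There is an intertwiner $g_0T_i+g_1+g_2C_iC_{i+1}$, with Laurent polynomials $g_0\neq0$, $g_1$, $g_2$, which permutes the $X_j$ by $s_i$ \cite[Section 2.2]{LS1}. It commutes with $D$, so $g_0(DT_i-T_iD)=0$. The affine algebra is free over the Laurent polynomial ring, and the claim follows.

Put $f'=X_1^{-1}(X_1-X_1^{-1})f$. This has the form \eqref{eq:f}, with no special factor and with parameters $Q_1,\dots,Q_m,1,-1$. By Theorem \ref{thm:LS}, $t'(h)=\tau^{f'}(hY^{m+2})$ is an even supersymmetrizing form on $\HH^{f'}(n)$. In this algebra $Df=0$, so $D$ annihilates the kernel of the projection $h\mapsto\bar h$ onto $\HH^f(n)$. Thus $s(\bar h)=t'(Dh)$ is a well-defined even form. For $a$ and $b$ of equal parity,
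\[
s(\bar a\bar b)=(-1)^{|a|}t'(aDb)=t'(Dba)=s(\bar b\bar a).
\]

Next, $\tau^{f'}(YDh)=(-1)^n\tau^f(\bar h)$ for all $h$. Indeed, both sides vanish on the kernel. They also agree on the monomials $X^\kappa C^\beta T_w$ with $0\le\kappa_j<\ell$, because $YD=\prod_j(X_j^2-1)$ and $f'$ has level $\ell+2$. Hence
\[
s(\bar h)=s(Y\bar hY^{-1})=\tau^{f'}(YDhY^{m+1})=(-1)^n\tau^f(\bar hY^{m+1}).
\]
The right side is non-degenerate.
\end{proof}

\subsection{The blocks}

In this subsection the ground ring is an algebraically closed field $\K$ of characteristic different from $2$, and $q^4\ne1$. We recall \cite[Theorem 3.13 and Corollary 4.8]{KKT}.

Form a graph on $\K$ by joining $\qq(u)$ to $\qq(q^{\pm2}u)$ whenever these are distinct. Let $I$ be the union of the components containing $2$, $-2$ and the $\qq(Q_j)$. It carries a Cartan superdatum with $I_{\bar1}=\{2,-2\}$. Each component has type $A_\infty$, $B_\infty$, $C_\infty$, $A_e^{(1)}$, $C_e^{(1)}$, $A_{2e}^{(2)}$ or $D_{e+1}^{(2)}$. Define $\Lambda$ by letting $d_i$ be the multiplicity in $f$ of a solution of $X+X^{-1}=i$. Thus $d_{2\zeta}$ is odd exactly when $\zeta\in\Sigma$.

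There is a decomposition $\HH^f(n)=\bigoplus_{\hgt\alpha=n}\HH_\alpha$, where $\alpha$ records the multiset of generalized eigenvalues of the $X_j+X_j^{-1}$. Each summand contains an even idempotent $e^\dagger$ with
\begin{equation}\label{eq:KKT}
\HH_\alpha e^\dagger\HH_\alpha=\HH_\alpha,\qquad e^\dagger\HH_\alpha e^\dagger\cong R^\Lambda_\alpha\otimes\mathcal C_{m_2+m_{-2}} .
\end{equation}
In each of the listed types the level formula reads
\begin{equation}\label{eq:level}
\sum_{j\in I_{\bar1}}\pair j\lambda+2\sum_{j\in I_{\bar0}}\pair j\lambda=\ell\qquad(\lambda\in\wt(\Lambda)).
\end{equation}

\begin{cor}\label{cor:blocks}
The nonzero $\HH_\alpha$ are the blocks of the superalgebra $\HH^f(n)$. Such a block is symmetric if and only if $d_i$ is odd for all active $i$. It has a supersymmetrizing form if and only if $d_i$ is even for all active $i$, and the parity of the form is then $d_2m_2+d_{-2}m_{-2}$.
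\end{cor}

\begin{proof}
An even central element of $R^\Lambda_\alpha\otimes\mathcal C_s$ commutes with $\mathcal C_s$, and so lies in $R^\Lambda_\alpha\otimes1$. The first assertion thus follows from Theorem \ref{thm:inner}(i). The others follow from Theorem \ref{thm:QH}, Lemma \ref{lem:morita} and \eqref{eq:KKT}.
\end{proof}

\begin{lem}\label{lem:persist}
Suppose that $i$ is odd and that $\pair i\lambda\ge2$ for some weight $\lambda$ of height less than $n$. Then there is a nonzero block $\HH_\alpha$ of $\HH^f(n)$ for which $i\in\supp\alpha$ and $i$ is active.
\end{lem}

\begin{proof}
We have $\bar i\in G_{\lambda-\alpha_i}$ by Lemma \ref{lem:create}. By \eqref{eq:level}, every weight pairs positively with some simple coroot. So we can descend from $\lambda-\alpha_i$ to height $n$ by steps to which \eqref{eq:mono} applies. Now use Proposition \ref{prop:stab}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:HC}}

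\begin{proof}[Proof of (i)]
The implication (b)$\Rightarrow$(a) is Theorem \ref{thm:LS} for $\Sigma=\emptyset$ and $\Sigma=\{1\}$, and Proposition \ref{prop:ss} for $\Sigma=\{1,-1\}$. The automorphism $X_j\mapsto-X_j$ of the affine algebra reduces $\Sigma=\{-1\}$ to $\Sigma=\{1\}$.

It remains to prove (b)$\Leftrightarrow$(c) and (a)$\Rightarrow$(c). Conditions (b) and (c) can be tested modulo each maximal ideal of $\OO$, and (a) is preserved by base change. So we may work over an algebraically closed field $\K$, provided that we now allow $q=\pm1$. Fix $\zeta\in\{\pm1\}\setminus\Sigma$, and let $\Delta_\zeta$ and $\Gamma_\zeta$ be the corresponding factors of $\Delta$ and $\Gamma$. We show that $\Delta_\zeta$ is invertible if $\Gamma_\zeta\ne0$. If $\Gamma_\zeta=0$, we show that $\Delta_\zeta$ is not invertible and that $\HH^f(n)$ is not symmetric.

\emph{Case 1: $q\ne\pm1$.} Let $i=2\zeta$, so that $d_i$ is even. The vertices at distance less than $n$ from $\qq(Q)$ are the $\qq(q^{2k}Q)$ with $|k|<n$. Also, $\qq(u)=2\zeta$ if and only if $u\in\{\zeta,q^{-2}\zeta\}$. Hence $\Gamma_\zeta=0$ exactly when $i$ is at distance less than $n$ from the set $\{j\mid d_j>0\}$.

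If $\Gamma_\zeta\ne0$, then by \eqref{eq:nondeg} no nonzero block has $i\in\supp\alpha$. So $\zeta$ is not an eigenvalue of any $X_j$, and $\Delta_\zeta$ is invertible. If $\Gamma_\zeta=0$, take a shortest path from that set to $i$, and subtract from $\Lambda$ the simple roots of the vertices preceding $i$. This gives a weight $\lambda$ of height less than $n$ with $\pair i\lambda\ge2$; when the path has length zero, use that $d_i$ is positive and even. On the block supplied by Lemma \ref{lem:persist}, $\Delta_\zeta$ is not invertible. By Corollary \ref{cor:blocks}, this block is not symmetric.

\emph{Case 2: $q=\pm1$.} Now $\epsilon=0$, and $\HH^f(n)$ is the wreath product $\HH^f(1)\wr\Sym_n$. Each of the conditions ``$\Gamma_\zeta=0$'' and ``$\Delta_\zeta$ is not invertible'' is equivalent to $f(\zeta)=0$. Suppose that $\zeta$ is a root of $f$, necessarily of even multiplicity $2c$. Then $\HH^f(n)$ has a direct factor $A=B\wr\Sym_n$. Here $B$ is generated by $y=X_1-X_1^{-1}$ and $C=C_1$, subject to $y^{2c}=0$, $C^2=1$ and $Cy=-yC$. The coefficient of $y^{2c-1}$ is an even supersymmetrizing form on $B$, and it induces one on $A$.

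If $A$ were also symmetric, $\phi$ would be inner on $A$, and hence on its quotient $\mathcal C_n\rtimes\K\Sym_n$. This quotient could then have no nonzero odd central element. We exhibit one. Let $g=C_1w$, with $w$ an $n$-cycle, in the finite group $\{\pm C^\beta v\mid v\in\Sym_n\}$. Modulo $\pm1$ this group is $\Z_2\wr\Sym_n$, where the image of $g$ generates its own centralizer. So $g$ is not conjugate to $-g$. The sum of the conjugates of $g$ is therefore nonzero, and it is odd and central. Thus $\HH^f(n)$ is not symmetric.
\end{proof}

\begin{proof}[Proof of (ii)]
The ``if'' part is Theorem \ref{thm:LS}. Suppose that $\Sigma\ne\emptyset$, and pass to the algebraic closure of the fraction field of $\OO$. Let $I^*=\{2\zeta\mid\zeta\in\Sigma\}$, which is the set of odd vertices with $d_i$ odd, and fix $i\in I^*$. Choose a longest sequence of weights $\lambda_1=\Lambda-\alpha_i,\lambda_2,\dots,\lambda_s$, with $s\le n$, in which each step subtracts a simple root $\alpha_k$ with $k\notin I^*$.

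If $s=n$, the block of $\lambda_n$ has $d_2m_2+d_{-2}m_{-2}$ odd. By Corollary \ref{cor:blocks} it is not supersymmetric.

Let $s<n$. By maximality, $\lambda_s-\alpha_k$ is not a weight for any $k\notin I^*$, so $\pair k{\lambda_s}\le0$ for these $k$. We claim that $\pair j{\lambda_s}\ge2$ for some $j\in I^*$. If $s=1$, any neighbour $j$ of $i$ has $\pair j{\lambda_1}\ge d_j+1$. It must therefore lie in $I^*$, and the claim holds. If $s\ge2$ and $\alpha_k=\lambda_{s-1}-\lambda_s$, then $\lambda_s$ is the bottom of a nontrivial $\alpha_k$-string, so $\pair k{\lambda_s}<0$. Now \eqref{eq:level} gives $\sum_{j\in I^*}\pair j{\lambda_s}>\ell\ge\sharp I^*$, and the claim follows.

By Lemma \ref{lem:persist}, $j$ is active for some block of $\HH^f(n)$. As $d_j$ is odd, this block has no supersymmetrizing form.
\end{proof}

\section{Applications}\label{sec:app}

\begin{proof}[Proof of Corollary \ref{cor:app}]
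(i) Here $\Gamma=\prod_{k=1-n}^n(q^{2k}+1)$. This vanishes exactly when $q$ has order $4l$ for some $l\le n$. Apply Theorem \ref{thm:HC}(i).

(ii) The level is congruent to $d_0$ modulo $2$. So $d_0$ is even, the vertex $0$ is active exactly when $m_0^+>0$, and $\pi\equiv m_0$. Apply Theorem \ref{thm:QH}.

(iii) There is a single odd vertex, with $d=l$ and $m^+=\min(n,l-n)$. It is active exactly when $0<n<l$. We have $\pi\equiv(l+1)n$, so the congruence $l\equiv\pi+1$ fails exactly when $l$ and $n$ are both even. Apply Theorem \ref{thm:QH}(iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:neither}]
The element $\Lambda_0-w\delta$ is a dominant weight of $V(\Lambda_0)$ by \cite[Proposition 11.2]{Kac}. Since $m_0=m_e=w\ge2$, both odd vertices are active. As $d_0=1$ and $d_e=0$ have different parities, the conditions in Theorem \ref{thm:QH}(ii) and (iii) both fail.
\end{proof}

\begin{thebibliography}{KKO}

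\bibitem[BK1]{BK}
{\sc J.~Brundan and A.~Kleshchev}, {\em Hecke-Clifford superalgebras, crystals of type $A^{(2)}_{2\ell}$ and modular branching rules for $\widehat S_n$}, Represent. Theory {\bf 5} (2001), 317--403.

\bibitem[BK2]{BK2}
{\sc J.~Brundan and A.~Kleshchev}, {\em Odd Grassmannian bimodules and derived equivalences for spin symmetric groups}, arXiv:2203.14149.

\bibitem[CR]{CR}
{\sc J.~Chuang and R.~Rouquier}, {\em Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification}, Ann. of Math. {\bf 167} (2008), 245--298.

\bibitem[EKL]{EKL}
{\sc A.~P. Ellis, M.~Khovanov and A.~D. Lauda}, {\em The odd nilHecke algebra and its diagrammatics}, Int. Math. Res. Not. IMRN (2014), no.~4, 991--1062.

\bibitem[HS]{HS}
{\sc J.~Hu and L.~Shi}, {\em Piecewise dominant sequences and the cocenter of the cyclotomic quiver Hecke algebras}, arXiv:2206.05953.

\bibitem[Kac]{Kac}
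{\sc V.~G. Kac}, {\em Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem[KK]{KK}
{\sc S.-J. Kang and M.~Kashiwara}, {\em Categorification of highest weight modules via Khovanov-Lauda-Rouquier algebras}, Invent. Math. {\bf 190} (2012), 699--742.

\bibitem[KKO]{KKO}
{\sc S.-J. Kang, M.~Kashiwara and S.-j. Oh}, {\em Supercategorification of quantum Kac-Moody algebras}, Adv. Math. {\bf 242} (2013), 116--162.

\bibitem[KKT]{KKT}
{\sc S.-J. Kang, M.~Kashiwara and S.~Tsuchioka}, {\em Quiver Hecke superalgebras}, J. Reine Angew. Math. {\bf 711} (2016), 1--54.

\bibitem[KhL]{KhL}
{\sc M.~Khovanov and A.~D. Lauda}, {\em A diagrammatic approach to categorification of quantum groups I}, Represent. Theory {\bf 13} (2009), 309--347.

\bibitem[Kl]{Kl}
{\sc A.~Kleshchev}, {\em RoCK blocks of double covers of symmetric groups and generalized Schur algebras}, arXiv:2411.03653.

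\bibitem[KL]{KL}
{\sc A.~Kleshchev and M.~Livesey}, {\em RoCK blocks for double covers of symmetric groups and quiver Hecke superalgebras}, Mem. Amer. Math. Soc. {\bf 309} (2025), no.~1564.

\bibitem[LS1]{LS1}
{\sc S.~Li and L.~Shi}, {\em On (super)symmetrizing forms and Schur elements of cyclotomic Hecke-Clifford algebras}, arXiv:2511.18395.

\bibitem[LS2]{LS2}
{\sc S.~Li and L.~Shi}, {\em Frobenius forms and semisimplicity of cyclotomic quiver Hecke superalgebras}, arXiv:2610.29403.

\bibitem[MM]{MM}
{\sc G.~Malle and A.~Mathas}, {\em Symmetric cyclotomic Hecke algebras}, J. Algebra {\bf 205} (1998), 275--293.

\bibitem[MS]{MS}
{\sc A.~Mathas and C.~Stroppel}, {\em RaFH and CRaFH superalgebras: Frobenius forms, representation theory and respectability}, arXiv:2611.01803.

\bibitem[Op]{Op}
{\sc E.~M. Opdam}, {\em A generating function for the trace of the Iwahori-Hecke algebra}, in: Studies in memory of Issai Schur, Progr. Math. {\bf 210}, Birkh\"auser, 2003, 301--323.

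\bibitem[SVV]{SVV}
{\sc P.~Shan, M.~Varagnolo and E.~Vasserot}, {\em On the center of quiver Hecke algebras}, Duke Math. J. {\bf 166} (2017), 1005--1101.

\end{thebibliography}
\end{document}
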